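# Proof of strong area-law violation in the long range $XY$ quantum spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of up to 14 spins has suggested that the ground state of the one-dimensional $XY$ spin glass, with random couplings decaying as $1/r^\alpha$, violates the area law by a power of the subsystem size. We prove this for every $1/2<\alpha<1$. An interval containing a small fixed fraction of the $N$ spins has entanglement entropy at least of order $N^{2-2\alpha}/\ln N$, and the same holds across almost every cut of the chain. No gap, small perturbation or free-fermion mapping is assumed. The bound extends to the mutual information of all stationary states of sufficiently low energy density. For thermal states we also prove an upper bound with the same exponent, which becomes an area law for $\alpha>1$.

## I. Introduction

Gapped one-dimensional ground states have bounded entanglement entropy, both for local interactions [1] and for power-law interactions with $\alpha>2$ [2]. Critical chains typically exceed this area law by a logarithm. Growth as a power of the subsystem size, $S^A\sim L^\beta$, has been proved mainly for Hamiltonians designed to produce it [3,4].

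Random long range couplings are a natural candidate for such growth without fine tuning. For free fermions there is numerical evidence from large systems [5–7]. For interacting spins, Roy, Sharma and Mukherjee [8] fitted a power law to the ground-state entropy of the $XY$ spin glass with $N\le14$. A later study of a related chain, with antiferromagnetic couplings between randomly placed spins, found only logarithmic growth [9]. On the rigorous side, Mourrat [10] showed that a fully connected quantum spin glass has extensive entanglement depth near the edge of its spectrum. That result does not bound the entropy of a given region. We know of no earlier proof of power-law entanglement for the model of Ref. [8].

Here we prove $\beta\ge2-2\alpha$ for that model throughout $1/2<\alpha<1$. In this range the energy is extensive, while the sum of the squared couplings across a cut diverges as $N^{2-2\alpha}$. Section II states the result, and Sec. III shows that its exponent is attained by thermal states. Section IV derives it from two estimates, which are proved in the appendices.

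## II. Entanglement entropy for the quantum $XY$ spin glass

The Hamiltonian of Ref. [8], on an open chain, is

$$H=\sum_{i<j}J_{ij}(\sigma_i^+\sigma_j^-+{\rm h.c.})=\frac12\sum_{i<j}J_{ij}(\sigma^1_i\sigma^1_j+\sigma^2_i\sigma^2_j),\qquad J_{ij}=\frac{g_{ij}}{|i-j|^\alpha}.\tag{1}$$

The $g_{ij}$ are independent and uniform on $[-1,1]$. We regard $J$ as a symmetric matrix with zero diagonal and write $E_0$ for the ground energy.

Let $A$ be an interval of $L$ sites and $B$ its complement. The mutual information of a state $\rho$ is $I=S(\rho_A)+S(\rho_B)-S(\rho)$, where $S$ is the von Neumann entropy. For a pure state, $I=2S^A$. "With high probability" refers to the disorder as $N\to\infty$, uniformly in the position of $A$.

**Theorem.** *Let $1/2<\alpha<1$. There is $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0]$ there are $\varepsilon,c>0$ with the following property. If $L/N\to\lambda$, then with high probability every state with $[H,\rho]=0$ and ${\rm Tr}\,\rho H\le E_0+\varepsilon N$ satisfies*

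$$I\ \ge\ c\,\frac{N^{2-2\alpha}}{\ln N}.\tag{2}$$

The theorem covers every ground state and every eigenstate in an extensive energy window above it. For even $N$, this window contains the lowest state of zero magnetization (Appendix C), which is the state computed in Ref. [8]. Since entropy is nonnegative, the bound also holds for its disorder average.

Cuts in the bulk of the chain are covered by the following consequence.

**Corollary.** *Take a ground state, or a lowest state of zero magnetization. For every $\delta>0$ there is $c_\delta>0$ such that, for large $N$, the expected fraction of cuts $L$ with $S^{[1,L]}<c_\delta N^{2-2\alpha}/\ln N$ is at most $\delta$.*

*Proof.* Purity and subadditivity give $S^{[1,L]}+S^{[1,L']}\ge S^{[L+1,L']}$. Fix an integer $m$. Divide the cuts into at most $2N/m$ arithmetic progressions, each with step $\lfloor\lambda_0N/m\rfloor$ and at most $m$ terms. The theorem applies to the interval between any two cuts of a progression. With high probability, a given progression therefore contains at most one cut violating the bound. The expected fraction of such cuts is at most $2/m+o(1)$. ∎

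## III. Mutual information for thermal states

Let $\rho_T\propto e^{-H/T}$, and let an overline denote the disorder average. For any $\alpha$, any region $A$ and any $T>0$,

$$\overline{I}\le\frac1{3T^2}\sum_{i\in A,\,j\in B}|i-j|^{-2\alpha}.\tag{3}$$

This follows by averaging the argument of Ref. [11] over the disorder. Let $V$ be the part of $H$ joining $A$ to $B$, and let $\rho_T^0$ be the Gibbs state of $H-V$. Since $\rho_T^0$ is a product state, the relative entropy obeys

$$I\le S(\rho_T\|\rho^0_T)\le S(\rho_T\|\rho^0_T)+S(\rho^0_T\|\rho_T)=\frac1T\,{\rm Tr}\,(\rho_T^0-\rho_T)V.$$

The term containing $\rho_T^0$ has zero disorder average. For $h=\sigma_i^+\sigma_j^-+{\rm h.c.}$, the Duhamel formula gives $|\partial\langle h\rangle_T/\partial g_{ij}|\le|i-j|^{-\alpha}/T$. Hence $|\overline{g_{ij}\langle h\rangle_T}|\le|i-j|^{-\alpha}/(3T)$, which proves Eq. (3).

The state $\rho_T$ is stationary and has energy at most $E_0+TN\ln2$. In the setting of the theorem, every $T\le\varepsilon/\ln2$ therefore gives

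$$c'\,\frac{N^{2-2\alpha}}{\ln N}\le\overline I\le \frac{C}{T^2}\,N^{2-2\alpha}.\tag{4}$$

The sum in Eq. (3) is $O(\ln N)$ at $\alpha=1$ and bounded for $\alpha>1$. Thus neither the exponent $2-2\alpha$ nor the condition $\alpha<1$ can be improved for the class of states in the theorem. The threshold $\alpha=1$ agrees with the one obtained in Ref. [12] under a clustering assumption.

## IV. Lower bound from stationarity

In a stationary state, every correlation between $A$ and $B$ has zero time derivative. We find a correlation that the couplings across the cut drive at a definite rate. The remaining couplings can cancel this drive only if $I$ is large.

To remove collective classical correlations, which cost little entropy, we condition on measurements of a random set of spins. This device is known as pinning or correlation rounding [13,14]. It was applied to quantum Hamiltonians by Brandão and Harrow [15].

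**Measurement.** Measure each spin with the POVM $M_k=1+\frac12 n_k\cdot\sigma_k$, where $n_k$ ranges over the unit sphere with its uniform probability measure. The outcomes have the positive density $P(n)={\rm Tr}\,\rho M$, with $M=\bigotimes_kM_k$. A function $f(n)$ represents the operator ${\rm Op}f=\int fM\,dn$, so that $\mathbb Ef={\rm Tr}\,\rho\,{\rm Op}f$. We use three objects:

- The function $\phi_k^\mu=6n_k^\mu$ represents $\sigma_k^\mu$.
- The generator $\nabla_k^\mu$ of rotations of $n_k$ about axis $\mu$ is normalized so that ${\rm Op}(\nabla_k^\mu f)=i[\sigma_k^\mu,{\rm Op}f]$. It is a divergence-free vector field.
- The weak value $s_l^\mu={\rm Re}\,{\rm Tr}(\rho\sigma_l^\mu M)/P$ satisfies $|s_l^\mu|\le\|M_l^{-1/2}\sigma_l^\mu M_l^{1/2}\|\le\sqrt3$.

Writing $X\circ Y=(XY+YX)/2$, we have $\mathbb E[s_l^\mu f]={\rm Tr}\,\rho\,(\sigma_l^\mu\circ{\rm Op}f)$. In particular, $s_l$ may be replaced by $\phi_l$ when $f$ does not depend on $n_l$.

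For $k\ne l$, one has $[\sigma_k\sigma_l,O]=\sigma_l\circ[\sigma_k,O]+\sigma_k\circ[\sigma_l,O]$. Stationarity therefore gives, for every smooth $f$,

$$\sum_{k,l}\sum_{\mu=1,2}J_{kl}\,\mathbb E\big[s_l^\mu\,\nabla_k^\mu f\big]=0.\tag{5}$$

**Test functions.** For a power of two $r$, divide the chain into consecutive *cells* $p$ of $r$ sites, the last possibly shorter. Let $H_p$ be the part of $H$ inside $p$. For $i\in p$, the torque $i[H_p,\sigma_i^\nu]$ is represented by

$$b_i^1[r]=\phi_i^3\sum_{k\in p}J_{ik}\phi_k^2,\qquad b_i^2[r]=-\phi_i^3\sum_{k\in p}J_{ik}\phi_k^1.$$

We use two sizes $2\le r\le R$, both independent of $N$. Cells of size $R$ are called *blocks* and are denoted by $q$.

Assume $\lambda\le1/10$. Choose an interval $B'\subset B$ made of full blocks, of length $N/4+O(R)$ and at distance at least $N/8$ from $A$. For $i\in B'$ and $\nu=1,2$, set

$$a_i^\nu=\sum_{j\in A}W_{ij}\phi_j^\nu,\qquad W_{ij}=g_{ij}\Big(\frac{|i-j|}{N}\Big)^\alpha,\qquad b_i^\nu=b_i^\nu[R].$$

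**Pinning.** Let $w_m=2^mN^{1-\alpha}$. Divide $A$ into shells: $A_0$ contains the sites within distance $w_0$ of $B$, and $A_m$ those at distance in $(w_{m-1},w_m]$.

Take independent uniform variables $t_A,t_B,t_0,t_1,\dots$ in $[0,1]$. Form a random set $\mathcal C$ by including sites independently, with probability $(1+t_A+t_m)/4$ in $A_m$ and $(1+t_B)/4$ in $B$. From now on $\mathbb E$ also averages over $\mathcal C$. For $i$ in the block $q$, put

$$D=\mathcal C\setminus q,\qquad \hat a_i=\mathbb E[a_i|n_D],\qquad \hat b_i=\mathbb E[b_i|n_D].$$

**The two estimates.** Insert $f=\sum_{i,\nu}(a_i^\nu-\hat a_i^\nu)(b_i^\nu-\hat b_i^\nu)$ in Eq. (5), and take $\varepsilon=R^{1/2-\alpha}$. We may assume $I\le N^{2-2\alpha}$, since otherwise Eq. (2) holds already. Appendix D isolates a term $\mathcal M$ and bounds all the others, giving

$$|\mathcal M|\le C\eta_R\,N^{2-\alpha}+C_*N\sqrt{I\ln N}.\tag{6}$$

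Appendix E evaluates this term:

$$-\mathcal M\ge\big(c_0-C\eta_r-C_r\sqrt\lambda-o(1)\big)\,LN^{1-\alpha}.\tag{7}$$

Here $c_0>0$, $C$ and the sequence $\eta_r\to0$ depend only on $\alpha$. The constant $C_r$ may also depend on $r$, and $C_*$ on $r$, $R$ and $\lambda$.

First choose $r$ so that $C\eta_r\le c_0/4$. Then choose $\lambda_0\le 1/10$ so that $C_r\sqrt{\lambda_0}\le c_0/4$. Finally, given $\lambda\le\lambda_0$, choose $R$ so that $C\eta_R\le c_0\lambda/4$. Equations (6) and (7) yield

$$C_*N\sqrt{I\ln N}\ge\big(c_0\lambda/4-o(1)\big)N^{2-\alpha},$$

which proves the theorem. ∎

## V. Conclusion

For $1/2<\alpha<1$, the strong area-law violation observed in Ref. [8] persists at arbitrarily large sizes, with exponent at least $2-2\alpha$. An exact matrix product representation of the ground state consequently needs bond dimension at least $\exp(cN^{2-2\alpha}/\ln N)$. For the mutual information at low positive temperature, $2-2\alpha$ is the exact exponent.

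We have not proved a matching upper bound for the ground state. The constants are not optimized, and the corollary does not single out a particular bulk cut. The range $\alpha\le1/2$ is not treated. The ground-state power law reported in Ref. [8] for $\alpha>1$ also remains open, although Eq. (3) excludes such growth of the mutual information at every fixed positive temperature.

## Appendix A: Estimates on the random couplings

Constants in $\lesssim$ depend only on $\alpha$. Those in $\lesssim_*$ and $O_*$ may also depend on $r,R,\lambda$. Sets used as subscripts select submatrices, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ are the operator, Frobenius and trace norms.

We use three standard facts [16,17].

1. An $m\times m'$ matrix with independent centered entries bounded by 1 has norm at most $C(\sqrt m+\sqrt{m'}+u)$ with probability at least $1-2e^{-u^2}$.
2. A function of independent variables with bounded differences $c_k$ exceeds its mean by $u$ with probability at most $\exp(-2u^2/\sum_k c_k^2)$.
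3. For independent random vectors $\Xi_p$, symmetrization and contraction bound the mean of $\sup_{|K|\le\kappa}\sum_p\big(|\Xi_p\cdot K|-\overline{|\Xi_p\cdot K|}\big)$ by $4\kappa\big(\sum_p\overline{|\Xi_p|^2}\big)^{1/2}$.

Let $J[r']$ retain only the couplings between different cells of size $r'$. For a cell $p$ of size $r\ge r'$, define

$$\Lambda_p(r')=\max_{|v_k|\le1}\big|J[r']_{pp}\,v\big|.$$

Averaging over random signs $v_k$ shows that $\Lambda_p(r')\ge\|J[r']_{pp}\|_F$. Let $E_p$ be the ground energy of $H_p$, let $E_p^{\rm Is}$ be that of its $\sigma^1\sigma^1$ part, and set $\gamma_p=E_p^{\rm Is}-E_p\geq0$.

**Lemma 1.** *For any fixed cell sizes, the following hold with high probability.*

(a) $\|J\|\lesssim\sqrt{\ln N}$ and $\|W\|\lesssim\sqrt N$. For every block $q\subset B'$, $\|W_{qA}\|\,\|J_{Aq}\|\lesssim LN^{-\alpha}$. Moreover,
$$\sum_m\|J_{A_mB}\|\lesssim\sqrt{\ln N},\qquad\sum_m\|J_{A_mB}\|\sqrt{w_m}\lesssim N^{1-\alpha}.$$

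(b) $\sum_p\Lambda_p(r')^2\lesssim r'^{\,1-2\alpha}N$ and $\|H-\sum_pH_p\|\lesssim r^{1/2-\alpha}N$.

(c) $\sum_{p\subset B'}\gamma_p\gtrsim N$ for $r\ge2$.

(d) Simultaneously for all real $L\times L$ matrices $K$ with $\|K\|\le1$,
$$\sum_{p\subset B'}\sum_{i,l\in p}\Big|(WKJ_{AB})_{il}-\tfrac13\delta_{il}N^{-\alpha}\,{\rm Tr}K\Big|\le C_r\sqrt\lambda\,LN^{1-\alpha}.$$

*Proof.* (a) Split the upper triangle of $J$ into dyadic bands $w\le j-i<2w$. Each band lies in two diagonals of $w\times w$ tiles. By fact 1 and a union bound, every tile has norm $\lesssim w^{-\alpha}(\sqrt w+\sqrt{\ln N})$. Summing over $w$ bounds $\|J\|$. Fact 1 also applies directly to $W$, $W_{qA}$ and $J_{Aq}$.

For $m\ge1$, split $B$ dyadically by distance from $A$, starting at scale $w_m$. This gives $\|J_{A_mB}\|\lesssim\sum_{k\ge0}(2^kw_m)^{1/2-\alpha}\lesssim w_m^{1/2-\alpha}$. For $m=0$ use $\|J\|$. Both sums follow.

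(b) Consider an interval of $\ell\ge r'$ sites. The band $w$ of $J[r']$ has $O(\ell/\max(w,r'))$ nonzero tiles, each of mean squared norm $O(w^{1-2\alpha})$. Minkowski's inequality gives

$$\Big(\overline{\max_{|v_k|\le1}|J[r']v|^2}\Big)^{1/2}\lesssim\sum_{w}\Big(\frac{\ell\,w^{2-2\alpha}}{\max(w,r')}\Big)^{1/2}\lesssim r'^{\,1/2-\alpha}\sqrt\ell.$$

Taking $\ell=r$ and using the law of large numbers proves the first claim. Taking $\ell=N$ and $r'=r$ bounds the mean of $\|H-\sum_pH_p\|$, since its $\sigma^1\sigma^1$ and $\sigma^2\sigma^2$ parts are each classical Ising Hamiltonians. By fact 2, the fluctuations of this norm are $O(\sqrt N)$.

(c) We improve a product state by pair rotations, as in Ref. [18]. Take a product ground state of the $\sigma^1\sigma^1$ part and group the sites into disjoint neighboring pairs. Apply $\cos\theta-{\rm sgn}(J_{ik})\sin\theta\,\sigma_i^2\sigma_k^2$ to each pair.

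Put $u=\sin2\theta$ and $Q=\frac12\sum_{\rm pairs}|J_{ik}|$. The $\sigma^2\sigma^2$ energy becomes $-uQ$. The $\sigma^1\sigma^1$ energy is unchanged within pairs and multiplied by $1-u^2$ between pairs. Hence

$$\gamma_p\ge uQ-u^2\big(|E_p^{\rm Is}|+Q\big).$$

Here $\overline Q=r/8$ and $\overline{|E_p^{\rm Is}|}\lesssim r$. A small fixed $u$ gives $\overline{\gamma_p}\gtrsim r$, and the law of large numbers applies.

(d) Fix the positions of $i$ and $l$ within a cell. Let $\Xi_p$ be the matrix $(N^\alpha W_{ij}J_{kl})_{j,k\in A}$ minus its mean, which is $\frac13\delta_{il}\delta_{jk}$. These matrices are independent and satisfy $\overline{\|\Xi_p\|_F^2}\lesssim L^2$ and $\overline{(\Xi_p\cdot K)^2}\lesssim\|K\|_F^2\le L$.

By fact 3, $\sup_{\|K\|\le1}\sum_p|\Xi_p\cdot K|$ has mean $\lesssim N\sqrt L+L^{3/2}\sqrt N$. Each summand is $O(L)$, so the fluctuations are $O(L\sqrt N)$ by fact 2. Summing over the $r^2$ positions proves the claim. ∎

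From now on the couplings are fixed and satisfy Lemma 1 for the finitely many cell sizes used.

## Appendix B: Methodology to control conditional expectations

Spin components are suppressed where no confusion can arise. For a set $D$ of sites, define

$$\delta_lf=\mathbb E[f|n_{D\cup l}]-\mathbb E[f|n_{D\setminus l}].$$

**Lemma 2.** *If $f$ does not depend on $n_l$, then*
$$\mathbb E\big(\nabla_l\mathbb E[f|n_D]\big)^2+\mathbb E\,{\rm Cov}(f,s_l|n_D)^2\lesssim\mathbb E(\delta_lf)^2.$$

*Proof.* Condition on $n_{D\setminus l}$. Let $m$ be the conditional Bloch vector of spin $l$, let $v^\mu={\rm Cov}(f,\phi_l^\mu|n_{D\setminus l})$, and put $y=n_l/2$. The conditional density of $n_l$ is $1+m\cdot y\in[\frac12,\frac32]$, and

$$\delta_lf=\frac{v\cdot y}{1+m\cdot y}.$$

Its mean square is comparable to $|v|^2$, and its derivative is $O(|v|)$. The covariance in the lemma equals $v^\mu$ if $l\notin D$. If $l\in D$, it equals $[v^\mu-(m^\mu+y^\mu)\delta_lf]/(1+m\cdot y)$. Both are $O(|v|)$. ∎

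Sums of such increments are controlled by Russo's formula. Suppose that one of the parameters $t$ enters all the inclusion probabilities in a set $U$. Suppose also that $D$ agrees with $\mathcal C$ on $U$ and does not involve $t$ elsewhere. For an increasing set function $\psi$, differentiate $\mathbb E\psi(D)$ in $t$ and integrate over $[0,1]$. This gives

$$\sum_{l\in U}\mathbb E[\psi(D\cup l)-\psi(D\setminus l)]\le4\,\mathbb E[\psi(D\cup U)-\psi(D\setminus U)].\tag{B1}$$

Taking $\psi(D)$ to be the second moment of $\mathbb E[f|n_D]$, we obtain

$$\sum_{l\in U}\mathbb E(\delta_lf)^2\le4\,\mathbb E\big(\mathbb E[f|n_{D\cup U}]-\mathbb E[f|n_{D\setminus U}]\big)^2.\tag{B2}$$

The right side can only increase if the first conditioning set is enlarged or the second is reduced.

**Lemma 3.** *Let $U\subset A$ or $U\subset B$, and let $U'$ be disjoint from $U$. Let $Q$ run over disjoint subsets of $U$ with at most $h$ sites. If $f_Q$ depends only on $n_Q$ and $|f_Q|\le1$, then, with $D_Q=(\mathcal C\cap U)\setminus Q$,*
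$$\sum_Q\mathbb E\big(\mathbb E[f_Q|n_{D_Q\cup U'}]-\mathbb E[f_Q|n_{D_Q}]\big)^2\le8\cdot4^h\,I(n_U:n_{U'}).$$

*Proof.* By Pinsker's inequality, each term is at most $2\,\mathbb E I(n_Q:n_{U'}|n_{D_Q})$. Expand this by the chain rule. Given the inclusion probabilities, every pattern of $\mathcal C\cap Q$ has probability at least $4^{-h}$. The sum is therefore at most

$$2\cdot4^h\sum_{k\in U}\mathbb E\,I\big(n_k:n_{U'}\,\big|\,n_{(\mathcal C\cap U)\setminus k}\big).$$

Apply Eq. (B1) with $\psi(D)=I(n_D:n_{U'})$. ∎

Data processing gives $I(n_A:n_B)\le I$. Since all single-site conditional densities lie in $[\frac12,\frac32]$, the chain rule also gives

$$I(n_{A\setminus A_m}:n_{B\cup A_m})\le I+|A_m|\ln3.\tag{B3}$$

Finally, for $j,k\in A$, define $\chi_j^\nu=\phi_j^\nu-\mathbb E[\phi_j^\nu|n_{\mathcal C\cup B}]$ and

$$\Gamma^{\nu\mu}_{jk}=\mathbb E[\chi_j^\nu s_k^\mu|n_B],\qquad\Omega^{\nu\mu}_{jk}=\mathbb E[\nabla_k^\mu\chi_j^\nu|n_B].$$

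These two expectations include the average over $\mathcal C\cap A$.

**Lemma 4.** *For every $n_B$, $\|\Gamma^{\nu\mu}\|+\|\Omega^{\nu\mu}\|\lesssim1$.*

*Proof.* Condition on $n_B$ and fix $z\in\mathbb R^A$. We show that $z\cdot\chi$, $z\cdot(s-\phi)$ and $z\cdot\nabla\ln P$ all have second moment $O(|z|^2)$.

For the first, we compare with a linear estimator, as in Ref. [19]. Let $\pi_j\ge1/4$ be the inclusion probabilities. The estimator $\sum_{j\in\mathcal C\cap A}z_j\phi_j/\pi_j$ predicts $z\cdot\phi$ with mean square error $O(|z|^2)$. The conditional expectation does at least as well.

For the other two, let $\tau$ be the conditional state of $A$ and $M_A=\bigotimes_{j\in A}M_j$. Each function is the expectation of

$$O=\sum_jz_jM_j^{-1/2}K_jM_j^{-1/2}$$

in the normalized state proportional to $M_A^{1/2}\tau M_A^{1/2}$. Here $K_j=\sigma_j\circ M_j-\phi_jM_j$ or $K_j=\nabla_jM_j$, respectively. By Cauchy–Schwarz, the second moment is at most $\int{\rm Tr}(\tau M_A^{1/2}O^2M_A^{1/2})\,dn_A$. Cross terms vanish because $\int K_j\,dn_j=0$, and the diagonal terms sum to $O(|z|^2)$.

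Conditionally on $n_B$, we have $\mathbb E[\chi_j\phi_k]=\mathbb E[\chi_j\chi_k]$, and integration by parts gives $\Omega_{jk}=-\mathbb E[\chi_j\nabla_k\ln P]$. Cauchy–Schwarz now bounds both matrices. ∎

## Appendix C: Consequences of low energy

Let $\Delta_p={\rm Tr}\,\rho H_p-E_p\ge0$. For $i\in p$, let $m_i[r]$ be the expectation of $b_i[r]$ conditional on all outcomes outside $p$.

**Lemma 5.** *If ${\rm Tr}\,\rho H\le E_0+r^{1/2-\alpha}N$, then*
$$\sum_p\Delta_p\lesssim r^{1/2-\alpha}N,\qquad\sum_{i,\nu}\mathbb E\,m_i^\nu[r]^2\le\eta_r^2N,$$
*where $\eta_r\ge r^{1/2-\alpha}$ depends only on $\alpha$ and $r$, and $\eta_r\to0$.*

*Proof.* The first bound follows from Lemma 1(b) and $E_0\le\sum_pE_p+\|H-\sum_pH_p\|$.

Let $\tau$ be the state of $p$ conditional on the outcomes outside it. Its excess energy $\Delta={\rm Tr}\,\tau H_p-E_p$ has mean $\Delta_p$. Rotate $\tau$ by an angle $\theta$ with the generator $Z=\sum_{i\in p}{\rm sgn}(m_i^\nu)\sigma_i^\nu$. At $\theta=0$, the derivative of the energy has magnitude $\sum_i|m_i^\nu|$. At every angle, the second derivative is bounded by

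$$\|[Z,[Z,H_p]]\|\lesssim\sqrt r\,\Lambda_p(1),$$

because this double commutator is a sum of two Ising forms. The energy cannot fall by more than $\Delta$, so $\sum_{i\in p}|m_i^\nu|\lesssim(\Delta\sqrt r\Lambda_p(1))^{1/2}$. Summing over cells gives

$$\sum_i\mathbb E|m_i|\lesssim r^{(1/2-\alpha)/2}N.$$

For $r'\le r$, write $m_i=m_i'+m_i''$, where $m_i'$ is the expectation of ${\rm Op}\,b_i[r']$ in $\tau$. Then $|m_i'|\le r'$, and the operator inequality

$$\sum_{i\in p}\big({\rm Op}\,b^\nu_i[r]-{\rm Op}\,b^\nu_i[r']\big)^2\le\Lambda_p(r')^2\tag{C1}$$

controls $m_i''$. Since $m_i^2\le2r'|m_i|+4m_i''^{\,2}$,

$$\sum_i\mathbb E\,m_i^2\lesssim\big(r'\,r^{(1/2-\alpha)/2}+r'^{\,1-2\alpha}\big)N.$$

Choose $r'$ to be a power of two of order $r^{(\alpha-1/2)/4}$. ∎

With $\varepsilon=R^{1/2-\alpha}$, Lemma 5 applies to both $r$ and $R$.

We also verify the claim about zero magnetization for even $N$. Set aside a final stretch of between $r$ and $2r$ sites, so that the rest consists of full cells. Put each of these cells in a ground state of $H_p$ with definite magnetization. Flipping all spins of a cell preserves its energy, so the signs can be chosen to keep the total magnetization in $[-r,r]$. A basis state on the final stretch cancels this total. By Lemma 1(b), the resulting energy is at most $E_0+Cr^{1/2-\alpha}N+O(r^2)$. For a sufficiently large fixed $r$, this lies below $E_0+\varepsilon N$.

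## Appendix D: Expansion of the stationarity identity

Put $\mathcal E=N\sqrt{I\ln N}$. Sums over $i\in B'$ and over spin components are implicit, and $q$ is always the block containing $i$. For an array $u_i$, write $\|u\|_2^2=\mathbb E\sum_iu_i^2$. For an array $u_{il}$, write $\|u\|_U^2=\mathbb E\sum_i\sum_{l\in U}u_{il}^2$.

**Sizes of the ingredients.** Define

$$\xi=a-\hat a,\qquad\zeta=b-\hat b,\qquad e=\mathbb E[a|n_{\mathcal C\cup B}]-\hat a,\qquad d=\mathbb E[b|n_{D\cup A}]-\hat b.$$

Thus $\xi=W\chi+e$. Let $\mathsf a_l$ stand for any of $\delta_la$, $\nabla_l\hat a$ and ${\rm Cov}(a,s_l|n_D)$, and define $\mathsf b_l$ likewise. Then

$$\|e\|_2+\|\mathsf a\|_B\lesssim_*\sqrt{NI},\qquad\|\mathsf a\|_{A_m}\lesssim\sqrt{N(I+w_m)},\qquad\|\mathsf a\|_A\lesssim N,\tag{D1}$$

$$\|d\|_2+\|\mathsf b\|_A\lesssim_*\sqrt I,\qquad\|\mathsf b\|_{B\setminus q}\lesssim\eta_R\sqrt N,\qquad\|\mathsf b\|_q\lesssim_*\sqrt N.\tag{D2}$$

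To prove Eq. (D1), apply Lemma 3 to the single-site functions $\phi_j$, with $U=A$ and $U'=B$. Since $\|W\|\lesssim\sqrt N$,

$$\big\|\mathbb E[a|n_{\mathcal C\cup B}]-\mathbb E[a|n_{\mathcal C\cap A}]\big\|_2\lesssim\sqrt{NI}.$$

This bounds $e$ and each increment with $l\in q$. Equation (B2) bounds the sum of the increments on $B\setminus q$, and Lemma 2 bounds the other forms of $\mathsf a$.

For a shell, repeat the argument with $U=A\setminus A_m$ and $U'=B\cup A_m$ in Lemma 3. Use Eq. (B3), and apply Eq. (B2) to $A_m$ with the parameter $t_m$. The terms $W_{ij}\phi_j$ with $j\in A_m$ add $O(N|A_m|)$ to the squared norm. So does the term $W_{il}\phi_l$, which must be separated before applying Lemma 2. Summing over the $O(\ln N)$ shells, with $I\le N^{2-2\alpha}$, gives the bound on $A$.

The first bound in Eq. (D2) follows in the same way from Lemma 3, with $U=B$, $U'=A$ and $Q=q$. The second follows from Eq. (B2) and Lemmas 2 and 5, because $D$ avoids $q$. It remains true with $D\cup A$ in place of $D$. The third is boundedness.

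**The expansion.** Let $\partial_l=\sum_{k\in A}J_{kl}\nabla_k$. By the product rule, Eq. (5) reads $T_1+T_2+T_3=0$, where

$$T_1=-\sum_{k,l}J_{kl}\,\mathbb E\big[\nabla_k\hat a\ {\rm Cov}(b,s_l|n_D)+\nabla_k\hat b\ {\rm Cov}(a,s_l|n_D)\big],$$

$$T_2=\sum_l\mathbb E[s_l\,\zeta\,u_l],\quad u_l=\partial_la,\qquad\quad T_3=\sum_l\mathbb E[s_l\,\xi\,v_l],\quad v_l=\sum_{k\in q}J_{kl}\nabla_kb.$$

**The term $T_1$.** Both parts have the form $\mathsf a^{\mathsf T}J\mathsf b$. The contribution with $\mathsf a$ on $B$ is $O_*(\mathcal E)$ by Eqs. (D1) and (D2). The same holds when both factors are on $A$. With $\mathsf a$ on $A$ and $\mathsf b$ on $B\setminus q$, Lemma 1(a) gives the bound

$$\sum_m\|J_{A_mB}\|\sqrt{N(I+w_m)}\;\eta_R\sqrt N\lesssim\eta_R\big(\mathcal E+N^{2-\alpha}\big).$$

Since $\hat b$ does not depend on $n_q$, the only remaining contribution is

$$T_1'=-\sum_{l\in q}\mathbb E\big[\partial_l\hat a\ {\rm Cov}(b,s_l|n_D)\big].$$

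**The term $T_2$.** For $l\in A$, neither $u_l$ nor $b$ depends on $n_l$, and $\hat b$ depends on it only through $\delta_lb$. Replacing $s_l$ by $\phi_l$ therefore costs at most $C\|u\|_A\|\mathsf b\|_A=O_*(\mathcal E)$, since $\|u\|_A\lesssim\|J\|N$. The factor multiplying $\zeta$ is now a function of $n_A$, so $\zeta$ can be replaced by $d$.

For $l\in B$, write $\zeta=d+(b-\mathbb E[b|n_{D\cup A}])$. The terms containing $d$, for all $l$ together, have the form

$$\mathbb E\Big[d_i\sum_{k\in A}W_{ik}(\nabla_k\phi_k)(Jy)_k\Big],$$

where $y=(\phi_A,s_B)$ has bounded entries. They are $\lesssim\|d\|_2\|W\|\|J\|\sqrt N=O_*(\mathcal E)$.

What remains is $\sum_{l\in B}\mathbb E[u_l\,{\rm Cov}(b,s_l|n_{D\cup A})]$. For each $i$,

$$\Big(\sum_{l\in B}u_l^2\Big)^{1/2}\lesssim\sum_m\|J_{A_mB}\|\sqrt{w_m}\lesssim N^{1-\alpha}.$$

The sites in $B\setminus q$ therefore contribute $O(\eta_RN^{2-\alpha})$. We are left with

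$$T_2'=\sum_{l\in q}\mathbb E\big[\partial_la\ {\rm Cov}(b,s_l|n_{D\cup A})\big].$$

**The term $T_3$.** For $l\in B\setminus q$, replacing $s_l$ by $\phi_l$ costs at most $C\|v\|_B\|\mathsf a\|_B=O_*(\mathcal E)$. For $l\in q$, the factor $\xi$ does not depend on $n_q$. We can thus replace $s_lv_l$ by a bounded function of $n_q$ representing $\sigma_l\circ{\rm Op}\,v_l$.

The sum over $l\in B$ now pairs $\xi$ with a function of $n_B$ whose norm is $O_*(\|J\|\sqrt N)$. Only the part $e$ of $\xi$ contributes, giving $O_*(\mathcal E)$.

For $l\in A$, replacing $\xi$ by $W\chi$ costs $O_*(\|e\|_2\|J\|\sqrt N)=O_*(\mathcal E)$. With $F^{\nu\mu}_{il}=\nabla_l^\mu b_i^\nu$, we obtain

$$T_3=\sum_{l\in q}\mathbb E\big[F_{il}\,(W\Gamma J_{AB})_{il}\big]+O_*(\mathcal E).$$

**Combining $T_1'$ and $T_2'$.** For $l\in q$, set $G^{\nu\mu}_{il}={\rm Cov}(b_i^\nu,s_l^\mu|n_{D\cap B})$. Under any conditioning outside $q$, this covariance is a fixed polynomial in conditional expectations of bounded functions of $n_q$. By Lemma 3, the covariances in $T_1'$ and $T_2'$ therefore differ from $G$ by $O_*(\sqrt I)$ in $\|\cdot\|_q$. Also $\|\partial a\|_q+\|\partial\hat a\|_q\lesssim\|J\|N$. Hence

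$$T_1'+T_2'=\sum_{l\in q}\mathbb E[G_{il}\,\partial_l\xi_i]+O_*(\mathcal E).$$

The matrix $G$ does not depend on $n_A$. Integrating by parts, the contribution of $e$ is $-\sum_{l\in q}\mathbb E[G_{il}\,e_i\,\partial_l\ln P]$. Since $\nabla_k\ln P$ is bounded, this is $O_*(\|e\|_2\|J\|\sqrt N)=O_*(\mathcal E)$. The contribution of $W\chi$ is expressed through $\Omega$, because $G$ does not depend on $\mathcal C\cap A$.

Collecting the terms proves Eq. (6), with

$$\mathcal M=\sum_{q\subset B'}\ \sum_{i,l\in q}\ \sum_{\nu,\mu=1,2}\mathbb E\Big[F_{il}^{\nu\mu}(W\Gamma^{\nu\mu}J_{AB})_{il}+G_{il}^{\nu\mu}(W\Omega^{\nu\mu}J_{AB})_{il}\Big].\tag{D3}$$

## Appendix E: Evaluation of the remaining term

**From blocks to cells.** By Lemmas 1(a) and 4, the $q\times q$ submatrices of $W\Gamma J_{AB}$ and $W\Omega J_{AB}$ have norm $\lesssim LN^{-\alpha}$, with a constant independent of $R$. It is therefore enough to approximate $F$ and $G$ in trace norm.

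For $i,l$ in the same cell of size $r$, define

$$F'_{il}=\nabla_lb_i[r],\qquad G'_{il}=\mathbb E\big[b_i[r]\,s_l\,\big|\,n_{D\cap B}\big].$$

Set all other entries to zero. The entries of $F'$ and $G'$ are bounded by $C_r$.

The matrix $F-F'$ is a sum of two pieces. One is diagonal, with entries of order $(J[r]_{qq}\phi)_i$. The other is $J[r]_{qq}$ multiplied on both sides by bounded diagonal matrices. Thus $\|F-F'\|_1\lesssim\sqrt R\,\Lambda_q(r)$.

The part of $G$ coming from $b[R]-b[r]$ is a matrix of inner products between two families of operators. By Eq. (C1) and Cauchy–Schwarz, its trace norm is at most $\sqrt R\,\Lambda_q(r)$.

For the rest of $G-G'$, take all expectations conditional on $n_{D\cap B}$. If $l$ lies outside the cell of $i$, then $\mathbb E[b_i[r]s_l]=\mathbb E[m_i[r]\phi_l]$. The rest is therefore the matrix $\mathbb E[m\phi^{\mathsf T}]$ with its diagonal cells removed, minus $\mathbb E[m]\,\mathbb E[\phi]^{\mathsf T}$. Removing diagonal cells at most doubles the trace norm. This part thus has trace norm $\lesssim\sqrt R\ \mathbb E(\sum_{i\in q}m_i[r]^2)^{1/2}$.

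Sum over blocks using Lemmas 1(b) and 5. Replacing $F,G$ by $F',G'$ changes $\mathcal M$ by at most $C\eta_rLN^{1-\alpha}$.

**From cells to single sites.** Lemma 1(d) is uniform in $K$, so it applies to $\Gamma$ and $\Omega$ although they depend on the couplings. At a cost $C_r\sqrt\lambda\,LN^{1-\alpha}$, it replaces each $(WKJ_{AB})_{il}$ by $\frac13\delta_{il}N^{-\alpha}{\rm Tr}K$. Moreover $G'_{ii}=0$, because $\sigma_i^3$ anticommutes with $\sigma_i^1$ and $\sigma_i^2$. Up to the errors just listed, $\mathcal M$ equals

$$\frac{N^{-\alpha}}3\,\mathbb E\sum_{\nu,\mu}\Theta^{\nu\mu}\sum_{p\subset B'}\Phi_p^{\nu\mu},\qquad\Theta^{\nu\mu}={\rm Tr}\,\Gamma^{\nu\mu},\quad\Phi_p^{\nu\mu}=\sum_{i\in p}\nabla_i^\mu b_i^\nu[r].\tag{E1}$$

**The sign.** A site $j\in\mathcal C$ contributes nothing to $\Theta$, since $\chi_j=0$. A site $j\notin\mathcal C$ contributes $\delta^{\nu\mu}-v^\nu v^\mu$, where $v$ is its conditional Bloch vector. Hence $\Theta$ is a positive semidefinite $2\times2$ matrix with

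$$L/4\le{\rm Tr}\,\Theta\le2L.$$

For a unit vector $z$ in the $XY$ plane, split $H_p=H_p^\parallel+H_p^\perp$ into its Ising parts along and perpendicular to $z$. The Pauli commutation relations and rotational symmetry give

$${\rm Op}(z^{\mathsf T}\Phi_pz)=8H_p^\perp=8\big(H_p-H_p^\parallel\big)\le8\,(H_p-E_p-\gamma_p).$$

Order the cells of $B'$, and let $\tilde\Phi_p$ be the expectation of $\Phi_p$ conditional on the outcomes in the earlier cells. For all $z$ simultaneously,

$$z^{\mathsf T}\tilde\Phi_pz\le8(\tilde\Delta_p-\gamma_p),$$

where the conditional excess energy $\tilde\Delta_p\ge0$ has mean $\Delta_p$. The matrices $\Phi_p-\tilde\Phi_p$ are bounded martingale differences, so their sum has mean norm at most $C_r\sqrt N$. The expectation in Eq. (E1) is consequently at most

$$16L\sum_p\Delta_p-2L\sum_{p\subset B'}\gamma_p+C_rL\sqrt N.$$

By Lemmas 1(c) and 5, this is at most $-\big(3c_0-Cr^{1/2-\alpha}-o(1)\big)LN$, with $c_0>0$ depending only on $\alpha$. Together with the two approximation errors above, this proves Eq. (7). ∎
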